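# Posilicano's Kreĭn-like formula from a single Green identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Posilicano's theorem on singular perturbations of self-adjoint operators [P01, Theorem 2.1], in its original Banach-space generality. The theorem prescribes an operator $T_z$ for each admissible spectral parameter $z$. A three-line computation shows that any two of these operators are formally adjoint. Maximality then gives both self-adjointness and independence of $z$. The proof uses no resolvent identity, no pseudo-resolvents and no extension theory.

## 1. The theorem

Let $A$ be a self-adjoint operator in a complex Hilbert space $\mathcal H$, whose inner product is conjugate-linear in the first variable. Let $\mathcal X$ be a complex Banach space with dual $\mathcal X'$. Let $\tau:D(A)\to\mathcal X$ be linear and bounded for the graph norm.

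For $z\in\rho(A)$ put $R_z=(z-A)^{-1}$, and define the bounded conjugate-linear map $G_z:\mathcal X'\to\mathcal H$ by

$$
\langle G_z\ell,f\rangle=\ell(\tau R_{\bar z}f),\qquad f\in\mathcal H. \tag{G}
$$

Equivalently, $\langle G_z\ell,(\bar z-A)u\rangle=\ell(\tau u)$ for all $u\in D(A)$.

Let $Q_z:D\to\mathcal X$, $z\in\rho(A)$, be conjugate-linear maps on a common subspace $D\subseteq\mathcal X'$. Assume that, for all $z,w\in\rho(A)$ and $\ell,m\in D$,

$$
Q_z\ell-Q_w\ell=(z-w)\,\tau R_wG_z\ell, \tag{Q1}
$$

$$
m(Q_{\bar z}\ell)=\overline{\ell(Q_zm)}. \tag{Q2}
$$

In the notation of [P01], $Q_z=\Gamma_\Theta(z)=\Theta+\Gamma(z)$. Conditions (Q1) and (Q2) are conditions (5) and (7) there, and adding the symmetric operator $\Theta$ preserves both. Section 5 discusses the differential form of (Q1), which also appears in [P01].

Let $Z$ be the set of $z\in\rho(A)$ for which both $Q_z$ and $Q_{\bar z}$ are bijections $D\to\mathcal X$ with bounded inverse. By definition, $Z$ is invariant under conjugation.

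**Theorem 1** (Posilicano). *Assume:*

- **(h1)** $Z\neq\emptyset$.
- **(h2)** $\operatorname{ran}\tau'\cap\mathcal H'=\{0\}$. *That is, if $\ell\in\mathcal X'$ and $h\in\mathcal H$ satisfy $\ell(\tau u)=\langle h,u\rangle$ for all $u\in D(A)$, then $h=0$.*

*Then, for $z\in Z$, the formulas*

$$
D(T)=\{\phi=u+G_zQ_z^{-1}\tau u:\ u\in D(A)\},\qquad (z-T)\phi=(z-A)u
$$

*define a self-adjoint operator $T$. The decomposition of $\phi$ is unique, $T$ does not depend on $z$, and $T$ coincides with $A$ on $\ker\tau$. Moreover, $Z\subseteq\rho(T)$ and*

$$
(z-T)^{-1}=R_z+G_zQ_z^{-1}\tau R_z,\qquad z\in Z. \tag{K}
$$

As in [P01], $\mathcal X$ need not be reflexive, $Q_z$ may be unbounded, and none of $\ker\tau$, $\operatorname{ran}\tau$ and $D$ is assumed dense.

## 2. Earlier proofs and what is new

**The pseudo-resolvent proof.** Let $K_z$ denote the right side of (K). The proof in [P01] has six ingredients:

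1. the identity $G_w-G_z=(z-w)R_wG_z$ and its counterpart for $\tau R_z$;
2. an identity for $Q_w^{-1}-Q_z^{-1}$;
3. an expansion of $K_wK_z$, which gives $(z-w)K_wK_z=K_w-K_z$;
4. injectivity of $K_z$, from (h2);
5. the identity $K_z^*=K_{\bar z}$, computed through the bidual of $\mathcal X$;
6. the theorem that an injective pseudo-resolvent is a resolvent [Ka, Chapter VIII, §1.1].

The shortest later proofs I know are those of Mantile and Posilicano [MP19, Theorem 2.4] and Posilicano [P20, Theorem 2.2]. Both take $\tau$ with values in a Hilbert space and follow the same plan. They refer to [P01] for the computation in item 3 and conclude by citing [St, Theorems 4.10 and 4.19]. This method is used again in [MP23].

**The boundary-triple proof.** When $\tau$ maps onto a Hilbert space and has dense kernel, Posilicano [P04] derives (K) from the theory of boundary triples [DM]. He describes the adjoint of $A|_{\ker\tau}$ using fixed reference points and proves Green's identity for it. He then uses item 1 to pass to a general $z$ and identify the Weyl function, and finally applies the general Kreĭn formula. Related frameworks with weaker assumptions on the boundary maps are developed in [BL], [R] and [B].

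**What is new.** The contribution here is the proof. We apply Green's identity to two separately defined operators $T_z$ and $T_w$, each written at its own spectral parameter, before knowing that they agree. The argument that proves self-adjointness then also proves $T_z=T_w$.

Of the six ingredients above, only the short use of (h2) remains. Compared with the boundary-triple proof, there is no maximal operator to describe, no change of reference point and no general Kreĭn formula to invoke. We do not even need to know that $G_z-G_w$ maps into $D(A)$. The only fact used about adjoints, beyond their definition, is $\ker S^*=(\operatorname{ran}S)^\perp$.

The tools themselves are classical. The link between Green's identity and (Q1) is basic to the theory of Weyl functions [DM], and the expansion in Step 2 below appears for real $z=w$ in [P20, §2.1]. Step 3 adapts the textbook range criterion for self-adjointness [RS, Theorem VIII.3] to a family of operators. To my knowledge, they have not previously been combined in this way to prove Theorem 1.

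## 3. Proof of Theorem 1

**Step 1: the operators $T_z$.** Let $z\in\rho(A)$. If $G_z\ell\in D(A)$, then (G) gives $\ell(\tau u)=\langle(z-A)G_z\ell,u\rangle$ for all $u\in D(A)$. By (h2), $(z-A)G_z\ell=0$, so $G_z\ell=0$. Hence the sum $D(A)+\operatorname{ran}G_z$ is direct. This proves uniqueness of the decomposition and lets us define a linear operator

$$
T_z(u+G_z\ell)=Au+zG_z\ell
\qquad\text{for } u\in D(A),\ \ell\in D,\ \tau u=Q_z\ell .
$$

Taking $\ell=0$ shows that $T_z$ extends $A|_{\ker\tau}$. Also,

$$
(z-T_z)(u+G_z\ell)=(z-A)u .
$$

If $z\in Z$, then $u\in D(A)$ is arbitrary and $\ell=Q_z^{-1}\tau u$, so $T_z$ is the operator in the statement. The equation $(z-T_z)\phi=f$ then has exactly one solution, given by $u=R_zf$. Thus $z-T_z$ is a bijection onto $\mathcal H$, and its inverse is the bounded operator on the right of (K).

It remains to show that the operators $T_z$, $z\in Z$, are equal and self-adjoint.

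**Step 2: any two of the operators are formally adjoint.** Let $z,w\in\rho(A)$. Take $\phi=u+G_z\ell$ with $\tau u=Q_z\ell$, and $\psi=v+G_wm$ with $\tau v=Q_wm$. Expanding and cancelling $\langle v,Au\rangle=\langle Av,u\rangle$, we get

$$
\begin{aligned}
\langle\psi,T_z\phi\rangle-\langle T_w\psi,\phi\rangle
&=\langle(\bar z-A)v,G_z\ell\rangle-\langle G_wm,(\bar w-A)u\rangle+(z-\bar w)\langle G_wm,G_z\ell\rangle\\
&=\overline{\ell(\tau v)}-m\big(\tau u-(z-\bar w)\,\tau R_{\bar w}G_z\ell\big)\\
&=\overline{\ell(Q_wm)}-m(Q_{\bar w}\ell)=0 .
\end{aligned}
\tag{1}
$$

The last three equalities use (G), (Q1) and (Q2), in that order.

**Step 3: maximality.** Let $z\in Z$. By Step 1, both $z-T_z$ and $\bar z-T_{\bar z}$ are onto.

Suppose $h\perp D(T_z)$, and write $h=(\bar z-T_{\bar z})\psi$. By (1),

$$
\langle\psi,(z-T_z)\phi\rangle=\langle h,\phi\rangle=0\qquad\text{for all }\phi\in D(T_z).
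$$

So $\psi=0$ and $h=0$. Therefore $T_z$ is densely defined, and (1) says that $T_w\subseteq T_z^*$ for every $w\in\rho(A)$.

In particular, $\bar z-T_z^*$ extends the surjection $\bar z-T_{\bar z}$. It is also injective, because its kernel is $\operatorname{ran}(z-T_z)^\perp=\{0\}$. A surjection has no proper injective extension, so

$$
T_w\subseteq T_z^*=T_{\bar z}\qquad\text{for all }z,w\in Z .
$$

Since $Z$ is invariant under conjugation, each operator of the family $(T_z)_{z\in Z}$ is contained in every other. They therefore all equal one operator $T$, and $T^*=T$. ∎

## 4. Two later refinements

This section is not needed for Theorem 1. It shows that the same method gives two refinements used in the later literature.

### The exact range of validity of (K)

The following result is due to Cacciapuoti, Fermi and Posilicano [CFP, Theorem 2.19]. They work with Hilbert auxiliary spaces and allow additional bounded factors in (K). The proof below applies to every Banach space $\mathcal X$.

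**Proposition 2.** *Under the hypotheses of Theorem 1, $Z=\rho(A)\cap\rho(T)$.*

*Proof.* Theorem 1 gives $Z\subseteq\rho(A)\cap\rho(T)$. Conversely, fix $w\in Z$ and let $z\in\rho(A)\cap\rho(T)$. This set is invariant under conjugation, so it suffices to show that $Q_z$ is bijective with bounded inverse.

By (1), $T_z\subseteq T^*=T$. If $Q_z\ell=0$, then $G_z\ell\in D(T_z)$ and $(z-T)G_z\ell=0$, so $G_z\ell=0$. Now (Q1) gives $Q_w\ell=0$, so $\ell=0$.

Given $x\in\mathcal X$, put

$$
k=Q_w^{-1}x,\qquad \psi=(w-z)(z-T)^{-1}G_wk .
$$

Write $\psi=v+G_wm$ with $\tau v=Q_wm$. Since $(z-T)\psi=(z-A)v+(z-w)G_wm$, we have

$$
v=(w-z)R_zG_w(k+m).
$$

Apply $\tau$ and use (Q1) with $z$ and $w$ exchanged. This gives $Q_wm=(Q_w-Q_z)(k+m)$, that is, $Q_z(k+m)=x$.

Finally, $k$ and $m=Q_w^{-1}\tau R_w(w-T)\psi$ depend boundedly on $x$, because $Q_w^{-1}$ and $(w-T)(z-T)^{-1}$ are bounded. ∎

### A middle factor that need not be invertible

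In [MP19, Theorem 2.4 and Remark 2.5], $Q_z^{-1}$ is replaced by a more general family. In our conventions, let $Z\subseteq\rho(A)$ be any nonempty set invariant under conjugation. Let $\Lambda_z:\mathcal X\to\mathcal X'$ be bounded conjugate-linear maps such that, for $z,w\in Z$ and $x,y\in\mathcal X$,

$$
\Lambda_zx=\Lambda_w\big(x-(z-w)\tau R_wG_z\Lambda_zx\big),
\qquad
(\Lambda_wy)(x)=\overline{(\Lambda_{\bar w}x)(y)} . \tag{2}
$$

**Proposition 3.** *Under (h2) and (2), the conclusions of Theorem 1 hold with $\Lambda_z$ in place of $Q_z^{-1}$.*

*Proof.* Repeat Section 3 for $z,w\in Z$, replacing the condition $\tau u=Q_z\ell$ by $\ell=\Lambda_z\tau u$. Only the last line of (1) changes.

Put $x=\tau u-(z-\bar w)\tau R_{\bar w}G_z\ell$. The first identity in (2) gives $\ell=\Lambda_{\bar w}x$. Since $m=\Lambda_w\tau v$, the second line of (1) equals

$$
\overline{(\Lambda_{\bar w}x)(\tau v)}-(\Lambda_w\tau v)(x),
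$$

which vanishes by the second identity in (2). ∎

## 5. The differential form of (Q1)

In [P01], condition (Q1) is treated as equivalent to

$$
\frac{d}{dz}Q_z\ell=\tau R_zG_z\ell,\qquad \ell\in D, \tag{Q1$'$}
$$

which is condition (6) there. The proof in [P01], like ours, uses (Q1). We check that stating the theorem with (Q1) loses nothing: the two conditions are equivalent when $\sigma(A)\ne\mathbb R$, and (Q1′) is insufficient in general.

**If $\sigma(A)\neq\mathbb R$, the conditions are equivalent.** By (G) and the resolvent identity for $A$, we have $G_z-G_w=(w-z)R_zG_w$. Hence $\frac{d}{dz}G_z\ell=-R_zG_z\ell$, and for fixed $w$,

$$
\frac{d}{dz}\big[(z-w)\tau R_wG_z\ell\big]
=\tau\big(R_w-(z-w)R_wR_z\big)G_z\ell
=\tau R_zG_z\ell .
$$

So (Q1) implies (Q1′). Conversely, under (Q1′) the two sides of (Q1) have the same derivative in $z$ and agree at $z=w$. They agree everywhere because $\rho(A)$ is connected.

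**If $\sigma(A)=\mathbb R$, the theorem can fail with (Q1′) in place of (Q1).** Let $A$ be multiplication by $t$ in $L^2(\mathbb R)$, let $\mathcal X=\mathbb C$, and let $\tau u=\int u(t)\,dt$. Then $\tau$ is onto and bounded for the graph norm. Hypothesis (h2) holds because nonzero constants are not square integrable. We have

$$
(G_z\ell)(t)=\frac{\bar\ell}{z-t},\qquad
\tau R_zG_z\ell=\bar\ell\int_{\mathbb R}\frac{dt}{(z-t)^2}=0 .
$$

The constant family $Q_z\ell=\bar\ell$ therefore satisfies (Q1′), (Q2) and (h1). Take $\phi=u+G_i\ell$ with $\tau u=\bar\ell\ne0$. The first two lines of (1), which do not use (Q1), give

$$
\langle\phi,T_i\phi\rangle-\langle T_i\phi,\phi\rangle=2i\,\|G_i\ell\|^2\neq0 .
$$

So $T_i$ is not symmetric. The hypothesis of [P01, Theorem 2.1] must therefore be read as (Q1), as in Theorem 1.
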